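\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\sqrt{\varepsilon}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Prandtl expansions of steady Navier-Stokes flows over an infinite moving plate, for arbitrary shear and mismatch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

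\begin{abstract}
We justify the Prandtl approximation for steady Navier-Stokes flows in the quarter plane above a moving plate, uniformly in the distance downstream. The outer flow is a general positive shear flow, and its mismatch with the speed of the plate may have any size. For the inflow data of Guo and Nguyen, the error has the optimal order $\se$ in the viscosity $\eps$, and the first correctors reduce it to $\eps^{3/4-\kappa}$ for every $\kappa>0$. The solution is unique in an $L^\infty$ neighborhood whose radius does not depend on $\eps$. We also show that the classical ansatz, in which the shear flow is frozen, has in general an error of exact order $\min\{1,\sqrt{\eps L}\}$ on a long interval $[0,L]$.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the steady Navier-Stokes system
\begin{equation}\label{ns}
\begin{aligned}
UU_x+VU_y+P_x&=\eps\Delta U,\\
UV_x+VV_y+P_y&=\eps\Delta V,\\
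U_x+V_y&=0
\end{aligned}
\end{equation}
in $\Omega=(0,\infty)\times(0,\infty)$, above a plate that moves with constant speed:
\begin{equation}\label{noslip}
U(x,0)=u_b>0,\qquad V(x,0)=0.
\end{equation}
A solution always means $[U,V]\in H^2_{\rm loc}(\overline\Omega)$ and $P\in H^1_{\rm loc}(\overline\Omega)$, with $P$ taken modulo constants. If the outer flow is a shear flow $[u_e(y),0]$, Prandtl's theory predicts that, as $\eps\to0$,
\begin{equation}\label{classical}
U(x,y)\approx u_e(y)+u_p^0(x,y/\se),
\end{equation}
where the boundary layer $u_p^0$ removes the mismatch between $u_e(0)$ and $u_b$. Guo and Nguyen \cite{GN} proved this on $[0,L]\times\RR_+$ for sufficiently small $L$. \emph{Our aim is to take $L=\infty$, with no other smallness assumption in exchange.}

The ansatz has to be changed for this purpose, because the thickness $\sqrt{\eps x}$ of the layer eventually reaches the scale on which $u_e$ varies. We therefore solve the Prandtl equation $UU_x+VU_y=\eps U_{yy}$ for the whole velocity profile. When $0<\inf U\le\sup U<\infty$, the stream function
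\[
s=\int_0^yU(x,y')\,dy'
\]
can replace $y$. In the von Mises variables $(x,s)\in\Omega$, the Prandtl equation is the porous medium equation
\begin{equation}\label{pme}
W_x=\eps\,(W^2/2)_{ss},\qquad W(x,0)=u_b,\qquad W(0,s)=a(s).
\end{equation}
We write the Navier-Stokes flow in its own von Mises variables and expand it as
\begin{equation}\label{expansion}
U=W+U^1+\text{remainder},\qquad V=W\Theta+\text{remainder}.
\end{equation}
With $d:=(1/W)_x$, the slope $\Theta$ of the streamlines and the pressure $P^1$ solve the linearized Euler system
\begin{equation}\label{euler}
P^1_x=a^3(\Theta_s-d),\qquad P^1_s=-a\,\Theta_x,
\end{equation}
and $U^1$ solves the linearized Prandtl equation
\begin{equation}\label{prandtl1}
U^1_x-\eps(WU^1)_{ss}=-P^1_x/W .
\end{equation}

\subsection{Boundary conditions}\label{sec-bc}

We prescribe the inflow
\begin{equation}\label{inflow}
[U,V](0,y)=[U_0,V_0](y),
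\end{equation}
which may depend on $\eps$. No data are given downstream. Fix $\Lambda\ge1$, as large as we please, and assume
\begin{equation}\label{A1}
\begin{gathered}
\Lambda^{-1}\le U_0\le\Lambda,\qquad \|V_0\|_{L^2}\le\Lambda\se,\\
\|\partial_y^kU_0\|_{L^1}+\eps^{-1/2}\|\partial_y^kV_0\|_{L^1}\le\Lambda\,\eps^{(1-k)/2},\qquad 1\le k\le8 .
\end{gathered}
\end{equation}
Thus $U_0$ is positive, has bounded variation, and varies on scales no shorter than $\se$.

Let $\widehat U_0$ and $\theta_0$ denote $U_0$ and $V_0/U_0$ as functions of $s$. Starting from $\widehat U_0$, the differential equation in \eqref{pme} assigns a formal value $\gamma_j$ to $\partial_x^jW(0,0)$. The usual compatibility conditions are $\gamma_j=0$. At the corner we assume
\begin{equation}\label{A2}
U_0(0)=u_b,\qquad V_0(0)=V_0'(0)=0,\qquad |\gamma_1|+|\gamma_2|+|\gamma_3|\le\Lambda\se .
\end{equation}
Let $\chi$ be a smooth cut-off function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put $\varsigma=s/\se$. The number $\gamma_j$ equals $u_b^j\partial_\varsigma^{2j}\widehat U_0(0)$ plus a polynomial in the lower derivatives. Hence there are unique $c_1,c_2,c_3$, bounded in terms of $\Lambda$, for which the profile $a$ given by
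\begin{equation}\label{def-a}
\frac1a=\frac1{\widehat U_0}+q_0'(s),\qquad q_0=\eps\chi(\varsigma)(c_1\varsigma^3+c_2\varsigma^5+c_3\varsigma^7),
\end{equation}
has $\gamma_1=\gamma_2=\gamma_3=0$. This is the initial value in \eqref{pme}. It differs from $\widehat U_0$ by $O(\se)$, and only for $s\le\se$. For the correctors we impose
\begin{equation}\label{bc-corr}
\Theta(x,0)=U^1(x,0)=0,\qquad \Theta(0,\cdot)=\theta_0,\qquad U^1(0,\cdot)=a^2q_0'.
\end{equation}

The error will be measured by
\begin{equation}\label{rho}
\rho:=\se+\|r_0\|_{L^2}+\se\,\|r_0'\|_{L^2},\qquad r_0:=\eps U_0''+U_0V_0'-V_0U_0' .
\end{equation}
Here $r_0$ is the pressure gradient that the boundary layer equation associates with the inflow. By \eqref{A1}, we always have $\se\le\rho\le C(\Lambda)\eps^{1/4}$.

\subsection{Main result and discussions}

\begin{theorem}\label{main}
For every $\Lambda\ge1$ there are $\eps_0,\delta_0,C>0$ such that the following holds for $0<\eps\le\eps_0$ and all data satisfying \eqref{A1} and \eqref{A2}.

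\emph{(i)} The problem \eqref{ns}, \eqref{noslip}, \eqref{inflow} has a solution with $0<\inf U\le\sup U<\infty$ which satisfies, in von Mises variables,
\begin{equation}\label{main1}
|U-W|+|V|\le C\rho\,(1+\eps^2x)^{-1/8}\qquad\text{on all of }\Omega .
\end{equation}

\emph{(ii)} If $\rho\le\Lambda\se$, then for every $\kappa>0$, with $[\Theta,P^1]$ constructed in Section \ref{sec-euler},
\begin{equation}\label{main2}
\|U-W-U^1\|_{L^\infty(\Omega)}+\|V-W\Theta\|_{L^\infty(\Omega)}\le C(\Lambda,\kappa)\,\eps^{3/4-\kappa}.
\end{equation}

\emph{(iii)} No other solution with $0<\inf U\le\sup U<\infty$ satisfies $|U-W|+|V|\le\delta_0$ in its von Mises variables.
\end{theorem}

We now specialize to the data of \cite{GN}. Let $u_e$ and $\bar u_0$ be smooth, let $u_e'$ and $\bar u_0$ decay exponentially together with their derivatives, and suppose
\[
\inf u_e>0,\qquad \inf\,(u_e(0)+\bar u_0)>0,\qquad u_e(0)+\bar u_0(0)=u_b.
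\]
Let $u_e(0)+u^0_p(x,\eta)$, where $\eta=y/\se$, be the Prandtl solution with wall value $u_b$ and $u_p^0(0,\cdot)=\bar u_0$. Put $v_p^0=\int_\eta^\infty\partial_xu_p^0$. We assume its first three compatibility conditions. They are also needed in \cite{GN}, where the layer is smooth up to the corner. The inflow is
\begin{equation}\label{GNdata}
\begin{aligned}
U_0&=u_e(y)+\bar u_0(\eta)+\se\,\{u_1(y)+\bar u_1(\eta)\},\\
V_0&=\se\,\{v_p^0(0,\eta)+v_1(y)\}+\eps\,\bar v_1(\eta),
\end{aligned}
\end{equation}
with $U_0(0)=u_b$ and $V_0(0)=V_0'(0)=0$. The smooth profiles $u_1,\bar u_1,v_1,\bar v_1$ may depend on $\eps$, provided that they and their derivatives obey exponentially decaying bounds uniform in $\eps$.

\begin{corollary}\label{cor}
For small $\eps$, the data \eqref{GNdata} satisfy \eqref{A1}, \eqref{A2} and $\rho\le\Lambda\se$ with $\Lambda$ independent of $\eps$. For the solution of Theorem \ref{main}, set
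\[
\mathrm{Err}(L):=\sup_{0\le x\le L,\ y\ge0}\big|U(x,y)-u_e(y)-u_p^0(x,y/\se)\big| .
\]
Then, with positive constants $c,C,L_0$ independent of $\eps$ and $L$:

\emph{(i)} $|V|\le C\se$, and $\mathrm{Err}(L)\le C\min\{1,\sqrt{\eps(1+L)}\}$ for all $L>0$.

\emph{(ii)} If $u_e$ is constant, then $\mathrm{Err}(\infty)\le C\se$.

\emph{(iii)} If $u_e$ is not constant and $u_b\ne u_e(0)$, then $\mathrm{Err}(L)\ge c\min\{1,\sqrt{\eps L}\}$ for all $L\ge L_0$.
\end{corollary}

In case (iii), the ansatz \eqref{classical} is therefore valid on $[0,L]$ if and only if $\eps L\to0$, while \eqref{expansion} is valid for all $x$.

\begin{remark}
Theorem \ref{main} does not require a smooth Euler flow. Take any $u_e$ of bounded variation with $\inf u_e>0$. Replace it by $u_b$ for $y<2\se$, mollify at scale $\se$, and let $V_0=0$. These data satisfy \eqref{A1} and \eqref{A2}.
\end{remark}

We comment on the proof. In physical variables, the main nonlinear obstacle to a global result is the term $vu_y$ in the remainder equations; see \cite{Iyer}. In the von Mises variables of the unknown flow this term is absent. Every nonlinear term is then controlled by the $L^\infty$ norm of the remainder and one $L^2$ norm. This is why one Euler corrector suffices, and why the radius $\delta_0$ is independent of $\eps$.

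For the linear problem we use the positivity estimate of \cite{GN}, whose multiplier $v/u_s$ becomes the slope of the streamlines. We give it a weight in $x$, as was done in \cite{Iyer}. This estimate leaves lower order terms which are not small. They are absorbed in \cite{GN} because $L$ is small, and in \cite{Iyer} because the mismatch is small. We control them instead by the $H^{-1}$ energy estimate for the porous medium equation, which comes from the classical uniqueness proof of Oleinik (see \cite[Chapter 5]{Vaz}) and holds for arbitrary positive coefficients. The remaining point, Lemma \ref{lem-Z}, is that the pressure varies little across a layer, so that it contributes little to these terms.

Among earlier results, the closest is Iyer's theorem \cite{Iyer}. It is global in $x$ for the constant Euler flow, a small mismatch and a small initial layer. In that setting it gives more terms of the expansion and faster decay in $x$ than we do. Non-shear flows over a short moving plate are treated in \cite{Iyer2}. For a plate at rest, Guo and Iyer \cite{GI} treat short intervals, and G\'erard-Varet and Maekawa \cite{GVM} treat forced shear layers. Gao and Zhang \cite{GZ} allow any fixed $L$ for concave layers, with constants depending on $L$. Iyer and Masmoudi \cite{IM} obtain a global result near the Blasius layer, with constant outer flow. The quotient of the stream function by the background velocity, used in \cite{GZ,IM}, is the linearized form of our change of variables. A global expansion under strong suction was recently proved in \cite{MWWWW}. For an impermeable plate, we know of no earlier result that is uniform in $L$ for a nonconstant shear flow, or for a moving plate with large mismatch.

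Our constants degenerate with $\inf U_0$, so the cases $u_b=0$ and $\inf u_e=0$ are not covered. We do not exclude solutions that are far from $W$, and we do not claim that the exponent $1/8$ is sharp.

\medskip
\textbf{Notation.} We write
\[
X=1+x,\qquad h=\sqrt{\eps X},\qquad \mu=(1+\eps^2X)^{-1/8},
\]
and note that $\eps/h=h/X\le\se$. Unless stated otherwise, $\nabla=(\partial_x,\partial_s)$. The norms $\|\cdot\|$ and $\|\cdot\|_p$ are the $L^2$ and $L^p$ norms in $s\in\RR_+$ at fixed $x$. For $R=1,2,4,\dots$, let $\Omega_R=\Omega\cap\{R<X<2R\}$, and set
\[
\|F\|_\cY=\sup_R\big\|(X/\eps)^{1/4}\mu^{-1}F\big\|_{L^2(\Omega_R)} .
\]
Then $\|F\|_{L^2(\Omega)}\lesssim\eps^{1/4}\|F\|_\cY$. Constants in $\lesssim$ depend only on $\Lambda$, and $\eps$ is small in terms of $\Lambda$.

\section{Construction of the approximate solutions}\label{sec-app}

In von Mises variables the physical derivatives are $D_1=\partial_x-V\partial_s$ and $D_2=U\partial_s$, and
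\[
\Delta f=f_{xx}-2Vf_{xs}+(U^2+V^2)f_{ss}+(UU_s+VV_s-V_x)f_s .
\]
Our unknown is $z=[w,P]$, where
\[
w=[u,\theta],\qquad u=\frac1W-\frac1U,\qquad\theta=\frac VU .
\]
Incompressibility reads $(1/U)_x=\theta_s$. With the boundary conditions, this gives
\begin{equation}\label{constraint}
u_x+\theta_s=d,\qquad w(x,0)=0,\qquad w(0,\cdot)=[q_0',\theta_0].
\end{equation}
The momentum equations are equivalent to $\cE(z)=0$, where
\begin{align*}
\cE_1&=UU_x+P_x-VP_s-\eps\Delta U,\\
\cE_2&=U\theta_x+(1+\theta^2)P_s-\frac\theta UP_x-\eps\Delta\theta-\frac{2\eps}U\sum_{i=1}^2D_iU\,D_i\theta .
\end{align*}
Indeed, $U\cE_2$ is the second equation minus $\theta$ times the first. Conversely, let $z\in H^2_{\rm loc}\times H^1_{\rm loc}$ solve these equations with $|w|\le1/(4\Lambda)$. Then $y=\int_0^sU^{-1}$ satisfies $y_x=\theta$ and defines a bi-Lipschitz $C^1$ change of variables. Its second derivatives lie in $L^4_{\rm loc}$, so it preserves $H^2_{\rm loc}$, and we obtain a solution of \eqref{ns}, \eqref{noslip}, \eqref{inflow}.

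The size of $z$ is measured pointwise by
\[
\Gamma[z]:=|w_x|+|\nabla P|+\eps|\nabla^2w|+\frac\eps h|\nabla w|+\frac{|w|}X .
\]
This section proves the following.

\begin{proposition}\label{prop-app}
There is $z^a=[u^a,\theta^a,P^1]$ satisfying \eqref{constraint} and
\[
\|\cE(z^a)\|_\cY\lesssim\rho,\qquad |w^a|\lesssim\rho\mu,\qquad|\theta^a-\Theta|\lesssim\rho\,\eps^{1/4}.
\]
Moreover $\Gamma[z^a]\lesssim\Gamma_1+\Gamma_2$ and $\eps|\nabla^2w^a|\le\Gamma_2$, where
\begin{equation}\label{G12}
R^{1/4}\|\Gamma_1\|_{L^2(\Omega_R)}+R^{1/2}\|\Gamma_1\|_{L^2_xL^\infty_s(\Omega_R)}+\|\Gamma_2\|_\cY\lesssim\rho .
\end{equation}
\end{proposition}

\subsection{The Prandtl flow}

By the chain rule, $a$ and $\theta_0$ obey the bounds imposed on $U_0$ and $V_0$ in \eqref{A1}, up to constants. Hence
\[
g(x,s):=\sum_{k=1}^8\eps^{(k-1)/2}\int_0^\infty|a^{(k)}(s')|\,e^{-|s-s'|/h}\,ds'
\]
satisfies $\|g\|_p\lesssim h^{1/p}$ for $1\le p\le\infty$.

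\begin{lemma}\label{lem-W}
Problem \eqref{pme} has a unique bounded positive classical solution. It satisfies $1/(2\Lambda)\le W\le2\Lambda$ and
\begin{equation}\label{Wbounds}
|W-a|\lesssim g,\qquad|\partial_x^j\partial_s^kW|\lesssim X^{-j}h^{-k}g,\qquad1\le2j+k\le6 .
\end{equation}
\end{lemma}

\begin{proof}
The maximum principle confines $W$ to the range of $a$. The equation is thus uniformly parabolic, and global solvability is classical \cite[Chapter V]{LSU}.

Fix $(x_0,s_0)$, and let $X_0,h_0,g_0$ be the values of $X,h,g$ there. The function $B=W^2-a(s_0)^2$ solves $B_x=\eps WB_{ss}$. On $\partial\Omega$ we have
\[
|B|\lesssim\Big|\int_{s_0}^s|a'|\Big|\le g_0\,e^{|s-s_0|/h_0}.
\]
Comparison with a multiple of the supersolution $g_0e^{2\Lambda x/X_0}\cosh((s-s_0)/h_0)$ gives $|B|\lesssim g_0$ for $x\le2X_0$ and $|s-s_0|\le2h_0$.

In the variables $(x/X_0,s/h_0)$ the equation contains no parameter. If $x_0\le3$, the initial value is bounded in $C^7$ in these variables and is compatible to third order. If $x_0>3$, we work away from the initial line. The De Giorgi--Nash and Schauder estimates \cite[Chapters III, IV]{LSU} bound $W$ in a parabolic H\"older space $C^{6+\alpha}$ near $(x_0,s_0)$. Now apply the local Schauder estimate to the linear equation for $B$. Its boundary value is constant, and its local initial value, when relevant, is $O(g_0)$ in $C^7$. So the rescaled derivatives of $B$ are $O(g_0)$, which is \eqref{Wbounds}.
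\end{proof}

In particular,
\begin{equation}\label{dbounds}
\|\partial_x^j\partial_s^kd\|_p\lesssim X^{-1-j}h^{1/p-k},\qquad2j+k\le4 .
\end{equation}

\subsection{Structure of the equations}

By \eqref{pme}, $\cE(0)=[-\eps W_{xx},0]$. We write
\begin{equation}\label{split}
\cE(z)=\cE(0)+\cL z+N(z),
\end{equation}
where
\begin{equation}\label{defL}
\begin{aligned}
\cL_1z&=W\big\{(W^2u)_x-\eps(W^3u)_{ss}-\eps(Wu_x)_x\big\}+P_x,\\
\cL_2z&=W\theta_x+P_s-\eps(\theta_{xx}+W^2\theta_{ss}).
\end{aligned}
\end{equation}
Since $U=W/(1-Wu)=W+W^2u+O(u^2)$, the linear parts of $N_1$ and $N_2$ are
\[
\eps\big\{2WW_{xs}\theta+W_s(W\theta)_x-3WW_xu_x-(W^2)_{xx}u\big\},\qquad
-\eps\big\{3WW_s\theta_s+2W_x\theta_x/W\big\}.
\]
For $|w|\le1/(4\Lambda)$, each term of $\cE$ is a smooth function of $(W,w)$ times an entry of one of
\[
w_x,\quad\nabla P,\quad\eps\nabla^2w,\quad\eps\nabla W\otimes\nabla w,\quad\eps\nabla w\otimes\nabla w,\quad W_x,\quad\eps\nabla^2W,\quad\eps\nabla W\otimes\nabla W .
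\]
The last three are $O(1/X)$. Taylor's formula therefore gives, for $\tilde z=z-z'$,
\begin{equation}\label{Ndiff}
\begin{aligned}
|N(z)-N(z')|\lesssim{}&\Big(\frac\eps h+|w|+|w'|\Big)\Gamma[\tilde z]+\frac\eps h|\tilde\theta_s|\\
&+|\tilde w|\big(\Gamma[z']+\eps|\nabla w'|^2\big)+\eps\big(|\nabla w'|+|\nabla\tilde w|\big)|\nabla\tilde w| .
\end{aligned}
\end{equation}
The term $(\eps/h)|\tilde\theta_s|$ is needed only for $N_2$. The Gagliardo--Nirenberg inequality $\|\nabla w\|_{L^4}^2\lesssim\|w\|_{L^\infty}\|w\|_{H^2}$ on a unit half-strip gives, by dilation,
\begin{equation}\label{GNineq}
\eps\|\nabla w\|_{L^4(\Omega_R)}^2\lesssim\|w\|_{L^\infty(\Omega_R)}\|\Gamma[z]\|_{L^2(\Omega_R)} .
\end{equation}

Suppose that $z$ satisfies \eqref{constraint} and
\begin{equation}\label{size}
|w|\lesssim\rho\mu,\qquad\|\Gamma[z]\|_{L^2(\Omega_R)}\lesssim\rho R^{-1/4}\quad\text{for all }R.
\end{equation}
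Take $z'=0$ in \eqref{Ndiff}, and use \eqref{GNineq}, $\eps/h\lesssim\se\mu$ and $\|d\|_{L^2(\Omega_R)}\lesssim(\eps/R)^{1/4}$. We get
\begin{equation}\label{Nsize}
\|N_1(z)\|_\cY\lesssim\rho^2\eps^{-1/4},\qquad\|N(z)\|_\cY\lesssim\rho^2\eps^{-1/4}+\se\lesssim\rho .
\end{equation}

\subsection{Euler correctors}\label{sec-euler}

Extend functions of $s>0$ by zero to $s<0$, and set
\[
\|f\|_*=\|f\|_\infty+\sup_{\tau>0}\tau^{-1/2}\|f(\cdot-\tau)-f\|_{L^2(\RR)} .
\]
Then $\|f_1f_2\|_*\le\|f_1\|_*\|f_2\|_*$, and $\|a^{-3}\|_*\lesssim1$ because $a$ has bounded variation. For $f\in H^1(\RR_+)$, the squared $L^2$ norm above is at most $\tau\|f\|_\infty^2+2\tau\|f\|\|f_s\|$. Hence
\begin{equation}\label{star}
\|f\|_*\lesssim\|f\|^{1/2}\|f_s\|^{1/2}.
\end{equation}

Let $T_0=\theta_0'-d(0,\cdot)$. Then $a^3T_0=a^3\theta_0'+\eps a(a^2/2)''$. With $\widehat U_0$ in place of $a$, this expression is exactly $r_0$. By \eqref{A1}--\eqref{def-a},
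\begin{equation}\label{T0}
\|T_0\|+\se\,\|T_0'\|\lesssim\rho,\qquad\|T_0''\|\lesssim\eps^{-3/4},\qquad T_0(0)=0 .
\end{equation}

\begin{lemma}\label{lem-euler}
System \eqref{euler} has a solution with $\Theta(x,0)=0$ and $\Theta(0,\cdot)=\theta_0$ such that, with $T:=\Theta_s-d$,
\begin{gather}
\|T\|+\|\Theta_x\|\lesssim\rho X^{-7/8},\qquad\|\Theta\|_\infty\lesssim\rho X^{-3/8},\label{E1}\\
\|T\|_*+\|\Theta_x\|_\infty\lesssim\rho\,k(x),\qquad\|hT_x\|_\cY+\|h\Theta_{xx}\|_\cY\lesssim\rho .\label{E2}
\end{gather}
Here $\|k\|_{L^2(0,1)}\lesssim1$, and $k(x)=x^{-11/8}$ for $x\ge1$.
\end{lemma}

\begin{proof}
It suffices to solve $a\Theta_{xx}+(a^3T)_s=0$, since $P^1$ is then defined by \eqref{euler}.

\emph{Step 1: removing $d$.} For each $x$, let $\bar r\in H^1(\RR_+)$ solve
\[
\int\big(X^2a^{-1}\bar r_s\phi_s+a^{-3}\bar r\phi\big)\,ds=-\int d\,\phi\,ds\qquad\text{for all }\phi\in H^1(\RR_+).
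\]
Put $\bar\theta=X^2\bar r_s/a$. Then $\bar\theta(x,0)=0$ and $\bar\theta_s=d+\bar r/a^3$. We differentiate the weak formulation up to twice in $x$, and use \eqref{dbounds} with $p=1$ and $\|\phi\|_\infty\lesssim X^{-1/2}(\|\phi\|+X\|\phi_s\|)$. This gives
\[
\|\partial_x^j\bar r\|+X\|\partial_x^j\bar r_s\|\lesssim\se X^{-1-j},\qquad\|\partial_x^j\bar\theta\|\lesssim\se X^{-j},\qquad j\le2 .
\]
In particular $\|\bar r\|_*\lesssim\se X^{-3/2}$. Averaging over intervals of length $X$, we also find
\[
\|\partial_x^j\bar\theta\|_\infty\lesssim X^{-1/2}\|\partial_x^j\bar\theta\|+\|\partial_x^jd\|_1+X^{1/2}\|\partial_x^j\bar r\|\lesssim\se X^{-1/2-j}.
\]

\emph{Step 2: the equation for the rest.} Let $M$ be the nonnegative square root of the Dirichlet operator $-a^{-1}\partial_s(a^3\partial_s)$ on $L^2(a\,ds)$. Its domain is $H^1_0$, and $\|Mf\|$ is comparable to $\|f_s\|$. We seek $\Theta=\bar\theta+\vartheta$, so that $T=\bar r/a^3+\vartheta_s$. The equation becomes
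\[
\vartheta_{xx}-M^2\vartheta=-F,\qquad F:=\bar\theta_{xx}+X^{-2}\bar\theta,\qquad\vartheta(0)=\vartheta_0:=\theta_0-\bar\theta(0,\cdot).
\]
By Step 1, \eqref{dbounds} and \eqref{T0},
\[
\|F\|\lesssim\se X^{-15/8},\quad\|MF\|\lesssim\eps^{1/4}X^{-11/4},\quad\|\vartheta_0\|+\|M\vartheta_0\|+\se\|M^2\vartheta_0\|\lesssim\rho .
\]
Take $\vartheta=\vartheta^{(1)}+\vartheta^{(2)}$, where $\vartheta^{(1)}=e^{-xM}\vartheta_0$ and
\[
\vartheta^{(2)}=\int_0^\infty G(x,x')F(x')\,dx',\qquad G=\frac{e^{-|x-x'|M}-e^{-(x+x')M}}{2M}.
\]

\emph{Step 3: estimates.} Write $\cD=(\partial_x,M)$. For $0\le\alpha\le1$, the spectral theorem bounds the operator norm of $M^\alpha\cD G$ by $C|x-x'|^{-\alpha}$, and by $Cx'x^{-1-\alpha}$ if $x'\le x/2$. Therefore
\[
\|M^\alpha\cD\vartheta^{(2)}\|\lesssim\se X^{-7/8-\alpha}\quad(0\le\alpha\le\tfrac34),\qquad\|M\cD\vartheta^{(2)}\|\lesssim\eps^{1/4}X^{-7/4}.
\]
For the last bound we let $M$ fall on $F$, except where $x\ge1$ and $x'\le x/2$. The spectral theorem also gives $\|M^\alpha\cD\vartheta^{(1)}\|\lesssim\rho x^{-1-\alpha}$ and
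\[
\|\cD\vartheta^{(1)}\|+\se\|M\cD\vartheta^{(1)}\|\lesssim\rho,\qquad\int_0^\infty x^{2\alpha-1}\|M^\alpha\cD\vartheta^{(1)}\|^2dx\lesssim\rho^2\quad(\alpha=\tfrac14,\tfrac34).
\]
The first bound in \eqref{E1} follows. So does the second, since $\|\vartheta\|\lesssim\rho X^{1/8}$ and $\|\vartheta\|_\infty^2\lesssim\|\vartheta\|\|\vartheta_s\|$.

If $f$ lies in the spectral subspace of $M$ for $[\lambda,2\lambda)$, then \eqref{star} gives $\|f\|_\infty\lesssim\lambda^{1/2}\|f\|$ and $\|a^3f_s\|_*\lesssim\lambda^{3/2}\|f\|$. Summing over dyadic $\lambda$, we obtain
\[
\|\vartheta_x\|_\infty+\|\vartheta_s\|_*\lesssim\|M^{1/4}\cD\vartheta\|^{1/2}\|M^{3/4}\cD\vartheta\|^{1/2}.
\]
This proves the first bound in \eqref{E2}; for $x\le1$ one uses the Cauchy--Schwarz inequality. Finally, $\Theta_{xx}=M^2\vartheta-X^{-2}\bar\theta$, so
\[
\|T_x\|+\|\Theta_{xx}\|\lesssim\rho\,(x+\se)^{-1}X^{-1}+\eps^{1/4}X^{-7/4}.
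\]
After multiplication by $h$, the $L^2$ norm over $R<X<2R$ is $O(\rho\eps^{1/4}R^{-3/4})$. This completes \eqref{E2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-app}}

Let $S=\int_0^xT\,dx'$. By Lemma \ref{lem-euler},
\begin{equation}\label{Sbounds}
\|S\|\lesssim\rho X^{1/8},\qquad\|S\|_*\lesssim\rho .
\end{equation}
The inviscid choice $u=-S$ does not vanish on the plate, so we smooth and shift it. Fix $\varphi\in C_c^\infty(1,2)$ with integral one, and put
\[
\cJ_\ell f(s)=\int\varphi(\tau)f(s-\ell\tau)\,d\tau,\qquad\cJ=\cJ_{h(x)},\qquad\cK f=(\cJ-1)\int_0^sf .
\]
Note that $\cJ_\ell f=0$ for $s\le\ell$. For $j+k\ge1$, the operators $X^jh^k(\partial_x^j\partial_s^k\cJ)$ are convolutions at scale $h$ with fixed kernels of mean zero. They, and $\cJ-1$, map $f$ to a function of $L^2$ norm
\begin{equation}\label{Jbound}
\lesssim\min\{\|f\|,\ h^{1/2}\|f\|_*\}.
\end{equation}
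The operators $X^j(\partial_x^j\cK)$, $j\ge0$, have bounded kernels supported in $[0,2h]$. Their norms are $O(h)$ on $L^2$ and $O(h^{1/2})$ from $L^2$ to $L^\infty$.

With $q_1=\cK|_{x=0}T_0$ and $q=\chi(x)q_0(s)+x\chi(x/\se)q_1(s)$, define
\[
u^a=-\cJ S+q_s,\qquad\theta^a=\Theta+\partial_x(\cK S)-q_x .
\]
We have $\partial_s\cK=\cJ-1$, $q_1(0)=0$ and $q_1'(0)=-T_0(0)=0$. Hence \eqref{constraint} holds. Set
\[
\Gamma_1=|T|+|\Theta_x|+\frac{|w^a|}X,\qquad\Gamma_2=|u^a_x+T|+|\theta^a_x-\Theta_x|+\eps|\nabla^2w^a|+\frac\eps h|\nabla w^a| .
\]
We use repeatedly that, by the definition of $\cY$,
\begin{equation}\label{crit}
\|F\|\lesssim\rho\min\big\{h^{1/2}(k+X^{-1}),\ X^{-7/8}\big\}\quad\Longrightarrow\quad\|F\|_\cY\lesssim\rho .
\end{equation}
The hypothesis holds in particular when $\|F\|\lesssim\rho\eps^{1/4}X^{-7/8}$.

\emph{The terms containing $q$.} We have $\|q_0^{(j)}\|\lesssim\eps^{5/4-j/2}$. By \eqref{T0}, $\|q_1^{(j)}\|\lesssim\rho\eps^{(1-j)/2}$ for $j\le2$, and $\|q_1'''\|\lesssim\eps^{-3/4}$. The two parts of $q$ are supported in $x\le1$ and $x\le\se$. Thus $q$ contributes $O(\rho\eps^{1/4})$ to $\|\Gamma_2\|_{L^2(\Omega_1)}$, to $\|w^a\|$ and to $|\theta^a|$. It contributes $O(\rho)$ to $|u^a|$. We omit $q$ in the next two paragraphs.

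\emph{Bounds on $w^a$ and $\Gamma_1$.} By \eqref{E1} and \eqref{Sbounds}, $\|w^a\|\lesssim\rho X^{1/8}$ and
\[
|u^a|\lesssim\min\{\|S\|_\infty,h^{-1/2}\|S\|\}\lesssim\rho\mu,\qquad|\theta^a-\Theta|\lesssim h^{1/2}\rho X^{-7/8}.
\]
With Lemma \ref{lem-euler}, this gives the claims on $w^a$, $\theta^a-\Theta$ and $\Gamma_1$.

\emph{Bound on $\Gamma_2$.} By \eqref{Jbound}, the functions $u^a_x+T=(1-\cJ)T-\cJ_xS$, $\eps u^a_{ss}$ and $(\eps/h)u^a_s$ satisfy \eqref{crit}. Next,
\[
\eps\|\nabla u^a_x\|+\|\theta^a_x-\Theta_x\|\lesssim h\|T_x\|+\se\rho X^{-7/8}.
\]
Since $\int_0^sT=\Theta-\int_0^sd$, we have $\cK T_{xx}=(\cJ-1)\Theta_{xx}-\cK d_{xx}$. Therefore
\[
\eps\|\theta^a_{xx}\|\lesssim\eps\|\Theta_{xx}\|+\eps h\|d_{xx}\|+h\|T_x\|+\se\rho X^{-7/8}.
\]
These quantities are $O(\rho)$ in $\cY$ by \eqref{E2}. So is $(\eps/h)w^a_x$. The remaining derivatives are given by $\theta^a_s=d-u^a_x$, and $\eps\|\nabla d\|+(\eps/h)\|d\|\lesssim\eps^{3/4}X^{-5/4}$. Thus $\|\Gamma_2\|_\cY\lesssim\rho$.

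\emph{The residual.} From \eqref{defL}, \eqref{euler} and \eqref{Wbounds},
\[
|\cL z^a|\lesssim\Gamma_2+|W-a|(|T|+|\Theta_x|)+g|u^a|/X\lesssim\Gamma_2+g\Gamma_1 .
\]
Here $\|g\Gamma_1\|\lesssim\min\{h^{1/2}\|\Gamma_1\|_\infty,\|\Gamma_1\|\}$, so \eqref{crit} applies. Also $\|\eps W_{xx}\|_\cY\lesssim\eps$, and $z^a$ satisfies \eqref{size}. Now \eqref{split} and \eqref{Nsize} give $\|\cE(z^a)\|_\cY\lesssim\rho$. \qed

\section{Linear stability estimates}

Let $\cX$ be the Banach space of $z=[u,\theta,P]$, with $P$ modulo constants, such that
\[
u_x+\theta_s=0,\qquad w|_{\partial\Omega}=0,\qquad\|\Gamma[z]\|_{L^2(\Omega)}<\infty .
\]

\begin{proposition}\label{prop-lin}
The operator $\cL:\cX\to L^2(\Omega)^2$ is an isomorphism, and for $z\in\cX$,
\[
\|\Gamma[z]\|_{L^2(\Omega)}\lesssim\|\cL z\|_{L^2(\Omega)},\qquad\|\Gamma[z]\|_\cY\lesssim\|\cL z\|_\cY .
\]
\end{proposition}

The a priori estimates below use only the upper and lower bounds on $W$ and the derivative bounds in \eqref{Wbounds}. They do not use the equation for $W$. For $A\ge0$ we introduce
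\[
m(x)=\Big(\frac X{A+X}\Big)^{7/16},\qquad\|f\|_m=\|mf\|_{L^2(\Omega)} .
\]
All constants are independent of $A$. The function $m^2$ is nondecreasing and concave, $|\partial_x^j(m^2)|\lesssim m^2X^{-j}$, and $mX^{-7/16}$ is nonincreasing. Hence, for $0<t\le1$,
\begin{equation}\label{hardy}
\|f(tx,s)\|_m\le t^{-15/16}\|f\|_m,\qquad\Big\|\frac1x\int_0^{tx}f\,dx'\Big\|_m\le16\,t^{1/16}\|f\|_m .
\end{equation}
The second inequality is obtained by integrating the first in $t$. For $z\in\cX$, put
\[
\cN=\|\Gamma[z]\|_m,\quad\cF=\|\cL z\|_m,\quad E=\|w_x\|_m,\quad Z=\Big\|\frac\eps hu_s\Big\|_m+\Big\|\frac{gu}X\Big\|_m .
\]
Note that $|w_x|=|\nabla\theta|$, and $\|w/X\|_m\lesssim E$ by \eqref{hardy}. By \eqref{Wbounds},
\begin{equation}\label{L1}
\cL_1z=W^3u_x+P_x-\eps(W^2u_{xx}+W^4u_{ss})+\mathcal R,\qquad\|\mathcal R\|_m\lesssim Z+\se E .
\end{equation}

\subsection{Energy estimates}

\begin{lemma}\label{lem-ol}
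Suppose that $B$ and $B_{ss}$ are square integrable on each strip $0<x<L$, that $B(x,0)=0$, and that
\[
\frac BW-\eps\int_0^xB_{ss}\,dx'=I .
\]
Then $\|B/X\|_m\lesssim\|I/X\|_m$.
\end{lemma}

\begin{proof}
Let $\Phi=\int_0^xB$. Multiplication by $B$ gives
\[
\int\frac{B^2}W\,ds+\frac\eps2\frac d{dx}\|\Phi_s\|^2=\int IB\,ds .
\]
Integrate over $(0,L)$ against the nonincreasing weight $m^2/X^2$. Since $\Phi(0,\cdot)=0$, the second term contributes a nonnegative amount. Apply the Cauchy--Schwarz inequality and let $L\to\infty$.
\end{proof}

\begin{lemma}\label{lem-Z}
We have $Z^4\lesssim\cN^3(\cF+\eps^{1/128}\cN)$.
\end{lemma}

\begin{proof}
Let $\pi=\int_0^xP_x\,dx'$, so that $\|\pi/X\|_m\lesssim\cN$. Put $t=\eps^{1/8}$, $\ell=h/t$ and $\pi^\flat=\cJ_\ell\pi$.

Write $\pi=\pi_1+\pi_2$, with $\pi_1=\pi(tx,s)$ and $\pi_2=P(x,s)-P(tx,s)$. By \eqref{hardy},
\[
\|\pi_1/X\|_m\lesssim t^{1/16}\cN,\qquad\|\pi_2/X\|_m\lesssim\cN,\qquad\|\partial_s\pi_2\|_m\lesssim t^{-1}\cN .
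\]
By \eqref{star}, $\|\pi-\pi^\flat\|\lesssim\|\pi_1\|+(\ell\|\pi_2\|\|\partial_s\pi_2\|)^{1/2}$. Since $\ell/X\le\se/t$,
\begin{equation}\label{pi1}
\|(\pi-\pi^\flat)/X\|_m\lesssim\big(t^{1/16}+\eps^{1/4}/t\big)\cN\lesssim\eps^{1/128}\cN .
\end{equation}
On the other hand, $\|\partial_s^j\pi^\flat\|\lesssim\ell^{-j}\|\pi\|$, $\|\pi^\flat\|_\infty\lesssim\ell^{-1/2}\|\pi\|$ and $\|d\|\lesssim h^{1/2}/X$. Hence
\begin{equation}\label{pi2}
\|\eps\pi^\flat_{ss}\|_m+\|(\eps/h)\pi^\flat_s\|_m+\|d\,\pi^\flat\|_m\lesssim t^{1/2}\cN .
\end{equation}

Let $n=W^3u$ and $B=n+\pi^\flat$. Then $B$ vanishes on the plate. We divide $\cL_1z$ by $W$ and integrate in $x$, using $P_x/W=(\pi/W)_x-d\,\pi$. At $x=0$ we have $u=0$ and $u_x=-\theta_s=0$. The result is
\[
\frac BW-\eps\int_0^xB_{ss}=\frac{\pi^\flat-\pi}W+\eps Wu_x+\int_0^x\Big(\frac{\cL_1z}W+d\,(\pi-\pi^\flat)+d\,\pi^\flat-\eps\pi^\flat_{ss}\Big).
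\]
Lemma \ref{lem-ol}, the bound $|d|\lesssim1/X$, and \eqref{hardy}, \eqref{pi1}, \eqref{pi2} give
\[
\|B/X\|_m\lesssim\cF+\eps^{1/128}\cN .
\]
Moreover $\|\eps B_{ss}\|_m\lesssim\cN$, $\|B_s\|^2\le\|B\|\|B_{ss}\|$ and $(\eps/h)^2=\eps/X$. Together with \eqref{pi2}, this yields
\[
Z_0^2\lesssim\cN(\cF+\eps^{1/128}\cN),\qquad Z_0:=\|(\eps/h)n_s\|_m .
\]
Finally,
\[
\|gn/X\|^2\lesssim hX^{-2}\|n\|\|n_s\|=\|n/X\|\,\|(\eps/h)n_s\|,
\]
and $(\eps/h)|u_s|\lesssim(\eps/h)|n_s|+g|n|/X$. Since $Z_0\lesssim\cN$, we obtain $Z^2\lesssim\cN Z_0$, and the lemma follows.
\end{proof}

\subsection{Positivity estimates}

\begin{lemma}\label{lem-E}
We have $E^2\lesssim\cN(\cF+Z+\se\cN)$.
\end{lemma}

\begin{proof}
We multiply $\cL z$ by the divergence-free field
\[
\big[-(m^2\theta)_s,\ (m^2\theta)_x\big]=m^2w_x+\big[0,\ (m^2)'\theta\big]
\]
and integrate over $\Omega$. The pressure drops out, because $\theta$ vanishes on $\partial\Omega$ and $\nabla\theta,\theta/X\in L^2$. The terms $\cL z$ and $\mathcal R$ contribute $O(\cN(\cF+Z+\se\cN))$. In the integrations by parts below, the boundary terms at infinity vanish along a sequence, since $\Gamma[z]\in L^2$.

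The convection terms give
\[
\iint m^2(W^3u_x^2+W\theta_x^2)-\frac12\iint(m^2)''W\theta^2-\frac12\iint(m^2)'W_x\theta^2 .
\]
The first term is at least $cE^2$, and the second is nonnegative by concavity. The third is $O(\se\cN^2)$, because $\|W_x\|_1\lesssim h/X\le\se$ and $\|\theta\|_\infty^2\lesssim\|\theta\|\|\theta_s\|$.

Let $f$ be $u$ or $\theta$, and let $b$ be a power of $W$. Since $f_x=0$ on $s=0$ and $f_s=0$ on $x=0$, the viscous terms tested against $m^2w_x$ have the form
\begin{align*}
-\eps\iint m^2bf_{xx}f_x&=\frac\eps2\int_{x=0}m^2bf_x^2+\frac\eps2\iint(m^2b)_xf_x^2,\\
-\eps\iint m^2bf_{ss}f_x&=\eps\iint m^2b_sf_sf_x-\frac\eps2\iint(m^2b)_xf_s^2 .
\end{align*}
The boundary integral is nonnegative. The other integrals are bounded by $C\cN\|(\eps/h)\nabla w\|_m\lesssim\cN(Z+\se\cN)$.

There remains $-\eps\iint(m^2)'\theta\,(\theta_{xx}+W^2\theta_{ss})$. After one integration by parts, it is bounded by
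\[
C\eps\iint\frac{m^2}X\Big(|\nabla\theta|^2+\frac{|\theta||\nabla\theta|}h\Big)\lesssim\se\,\cN^2 .\qedhere
\]
\end{proof}

\subsection{Stokes estimates}

We use the theorem of Kellogg and Osborn \cite{KO}: on a convex polygon, the weak solution of $-\Delta w+\nabla P=G\in L^2$, $\operatorname{div}w=0$, with $w=0$ on the boundary, satisfies $\|w\|_{H^2}+\|\nabla P\|_{L^2}\le C\|G\|_{L^2}$. We also use the Ne\v cas inequality $\|P-\bar P\|_{L^2}\le C\|\nabla P\|_{H^{-1}}$ on rectangles of bounded aspect ratio, where $\bar P$ is the mean; see \cite[Chapter III]{Galdi}.

\begin{lemma}\label{lem-N}
We have $\cN\lesssim\cF+E+Z$.
\end{lemma}

\begin{proof}
Take a square of side $\ell$ centered in $\overline\Omega$. Let $Q$ and $Q'$ be the intersections with $\Omega$ of this square and of its double. Let $c\in[1/(2\Lambda),2\Lambda]$ be a constant. Suppose that $w\in H^1(Q')$ is divergence free, vanishes on $\partial\Omega\cap\partial Q'$, and solves
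\[
P_x-\eps(c^2u_{xx}+c^4u_{ss})=G_1,\qquad P_s-\eps(\theta_{xx}+c^2\theta_{ss})=G_2 .
\]
We claim that
\begin{equation}\label{local}
\eps\|\nabla^2w\|_{L^2(Q)}+\|\nabla P\|_{L^2(Q)}\lesssim\|G\|_{L^2(Q')}+\frac\eps\ell\|\nabla w\|_{L^2(Q')} .
\end{equation}
In the variables $(x,s/c)$, the triple $[c^2u,c\theta,P]$ solves the standard Stokes system, and by scaling we may take $\eps=\ell=1$. Let $\psi$ be its stream function. If $Q'$ has a side on $\partial\Omega$, we choose $\psi$ to vanish there. Otherwise we subtract an affine function from $\psi$. The Poincar\'e and Ne\v cas inequalities bound $\|\psi\|_{H^2}+\|P-\bar P\|_{L^2}$ by the right side of \eqref{local}. Multiply $\psi$ and $P-\bar P$ by a cut-off equal to one on $Q$. Then apply \cite{KO} on a square of bounded size that contains the rescaled $Q'$ and has the same lower left corner. This proves \eqref{local}.

Now cover $\Omega$ by such sets, with $\ell=\sigma h$ evaluated at the center and with uniformly bounded overlap of the $Q'$. Here $\sigma$ is a small constant. On each $Q'$, the weights $m$ and $h$ are comparable to constants, and $W$ differs from a constant by $O(\sigma)$. Summing \eqref{local} and using \eqref{L1}, we get
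\[
\|\eps\nabla^2w\|_m+\|\nabla P\|_m\lesssim\cF+\sigma^{-1}(E+Z)+\sigma\|\eps\nabla^2w\|_m .
\]
We fix $\sigma$ so that the last term is absorbed. The other terms of $\cN$ are bounded by $C(E+Z)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-lin}}

Lemmas \ref{lem-E} and \ref{lem-N} and Young's inequality give $\cN\lesssim\cF+Z+\se\cN$. Lemma \ref{lem-Z} then gives $\cN\lesssim\cF+\eps^{1/128}\cN$. Hence
\begin{equation}\label{weighted}
\|\Gamma[z]\|_m\lesssim\|\cL z\|_m .
\end{equation}
The choice $A=0$ is the $L^2$ estimate. For the second estimate take $A$ dyadic, and let $e_R=(\eps/R)^{1/2}(1+\eps^2R)^{-1/4}$. Then $e_R/e_A\le(A/R)^{3/4}$ for $R\le A$, and $e_R/e_A\le(A/R)^{1/2}$ for $R\ge A$. By \eqref{weighted},
\[
\|\Gamma[z]\|^2_{L^2(\Omega_A)}\lesssim\sum_R\min\{1,R/A\}^{7/8}e_R\,\|\cL z\|_\cY^2\lesssim e_A\|\cL z\|_\cY^2 .
\]

It remains to show that $\cL$ is onto. The $L^2$ estimate holds uniformly when $W$ is replaced by $\tau W+1-\tau$, $0\le\tau\le1$. By the method of continuity, we may therefore assume $W\equiv1$. For $F\in L^2$ and $\lambda>0$, the Lax--Milgram lemma gives a divergence-free $w\in H^1_0(\Omega)$ with
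\[
\lambda w+w_x-\eps(w_{xx}+w_{ss})+\nabla P=F,\qquad\lambda\|w\|_{L^2}\le\|F\|_{L^2}.
\]
Summing \eqref{local} over unit squares shows that $z=[w,P]\in\cX$. As $\|\cL z\|_{L^2}\le2\|F\|_{L^2}$, these solutions are bounded in $\cX$ uniformly in $\lambda$. In particular $\lambda w/X\to0$ in $L^2$ as $\lambda\to0$. A weak limit solves $\cL z=F$. \qed

\section{$L^\infty$ estimates}

We refer to $(x/R,\,s/\sqrt{\eps R})$ as the parabolic variables on $\Omega_R$. They map $\Omega_R$ to a unit half-strip. On that strip,
\begin{equation}\label{embed}
\|f\|_{C^{1/8}}\lesssim\|f\|_{L^2}+\|\partial_1f\|_{L^2}+\|\partial_2^2f\|_{L^2}.
\end{equation}
This follows by extension and Fourier transform, since $(1+|\xi|)^{1/4}(1+\xi_1^2+\xi_2^4)^{-1}$ is integrable. In the original variables, the right side of \eqref{embed} is comparable to $(R/\eps)^{1/4}\big\||f|/X+|f_x|+\eps|f_{ss}|\big\|_{L^2(\Omega_R)}$.

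\begin{lemma}\label{lem-sup}
For $z\in\cX$ and $0<\kappa<1$, with all norms taken over $\Omega_R$,
\begin{gather*}
\|w\|_{L^\infty}\lesssim(R/\eps)^{1/4}\|\Gamma[z]\|_{L^2},\qquad\|w\|_{L^\infty_xL^2_s}\lesssim R^{1/2}\|\Gamma[z]\|_{L^2},\\
\|\theta\|_{L^\infty}\le C_\kappa(R/\eps)^\kappa\|\Gamma[z]\|_{L^2}.
\end{gather*}
\end{lemma}

\begin{proof}
The first bound is \eqref{embed}, and the second is the Sobolev inequality in $x$. In the variables $(x/R,s/R)$, the $H^1$ and $H^2$ norms of $\theta$ are bounded by $C\|\Gamma[z]\|_{L^2(\Omega_R)}$ and $C(R/\eps)\|\Gamma[z]\|_{L^2(\Omega_R)}$. The third bound follows by interpolation and the embedding $H^{1+\kappa}\subset L^\infty$.
\end{proof}

The next lemma is needed only for \eqref{main2}. It shows that a pressure gradient has a smaller effect than a general force of the same size.

\begin{lemma}\label{lem-par}
Let $f,f_x,f_{ss}$ be square integrable on each strip $0<x<L$, and suppose
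\[
(f/W)_x-\eps f_{ss}=(F-p_x)/W,\qquad f|_{\partial\Omega}=0 .
\]
Then $\|f\|_{L^\infty(\Omega)}\le C\|F\|_\cY+C_\kappa\eps^{1/4-\kappa}\|\nabla p\|_\cY$ for every $\kappa>0$.
\end{lemma}

\begin{proof}
This linear problem is uniquely solvable in the stated class for any right side $G\in L^2(\Omega)$. Lemma \ref{lem-ol} and \eqref{hardy} give $\|f/X\|_m\lesssim\|G\|_m$. Multiplying the equation by $m^2f_x$ gives, with norms over $0<x<L$,
\[
\|f_x\|_m^2\lesssim\|G\|_m^2+\|f/X\|_m^2+\|f/X\|_m\|\eps f_{ss}\|_m .
\]
The equation itself bounds $\eps f_{ss}$, so $\big\||f|/X+|f_x|+\eps|f_{ss}|\big\|_m\lesssim\|G\|_m$. As in the proof of Proposition \ref{prop-lin}, the same inequality holds in $\cY$. By \eqref{embed}, in parabolic variables,
\begin{equation}\label{holder}
\|f\|_{C^{1/8}(\Omega_R)}\lesssim(1+\eps^2R)^{-1/8}\|G\|_\cY .
\end{equation}
This treats $F$. By linearity we may now assume $F=0$ and $\|\nabla p\|_\cY=1$. By \eqref{holder}, only $R\le\eps^{-4}$ has to be considered.

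Let $\pi=p-p(0,\cdot)$ and $\Phi=\int_0^xf$. Then
\[
\Phi_x-\eps W\Phi_{ss}=I:=-\pi+W\int_0^xd\,\pi\,dx',\qquad\Phi|_{\partial\Omega}=0 .
\]
Let $r>2$ be large; constants may now depend on $r$. Divide the strip $\Sigma=\{0<x<2\eps^{-4}\}$ into squares. The Sobolev and trace inequalities on each square, applied to $p$ minus its mean, give
\[
\|\pi\|_{L^r(\Sigma)}\lesssim\eps^{-8/r}\|\nabla p\|_{L^2(\Omega)}\lesssim\eps^{1/4-8/r}.
\]
Since $|d|\lesssim1/X$, H\"older's inequality gives $\|I\|_{L^r(\Sigma)}\lesssim\eps^{1/4-12/r}$. In parabolic variables, the $L^r$ norm of $I$ on each $\Omega_R$ is therefore $O(\nu)$, where $\nu=\eps^{1/4-13/r}$.

In those variables, $\Phi/R$ solves a uniformly parabolic equation with Lipschitz coefficient and right side $I$. The $W^{2,1}_r$ estimate \cite[Chapter IV, \S\S9--10]{LSU} and the maximum principle give
\[
\sup_{\Omega_R}|\Phi|\le\sup_{X=R}|\Phi|+CR\nu .
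\]
By induction, $|\Phi|\lesssim R\nu$ on $\Omega_R$. The local $W^{2,1}_r$ estimate then bounds $f=\Phi_x$ by $C\nu$ in $L^r$ on each unit square in parabolic variables. Interpolation with \eqref{holder} gives $|f|\lesssim\nu^{r/(r+16)}$. It remains to take $r$ large.
\end{proof}

\section{Proof of the main theorem}

\subsection{Existence and error estimates}

For $K\ge1$, let $\mathcal B_K$ be the set of $z'\in z^a+\cX$ with $\|\Gamma[z'-z^a]\|_\cY\le K\rho$. By Proposition \ref{prop-app} and Lemma \ref{lem-sup}, every $z'\in\mathcal B_K$ satisfies \eqref{constraint} and \eqref{size}, with constants depending on $K$. We take $\eps$ small in terms of $K$ and $\Lambda$.

\begin{lemma}\label{lem-nl}
Let $z'\in\mathcal B_K$ and $\tilde z\in\cX$. If $|\tilde w|\le\delta$, where $\rho\le\delta\le1/(8\Lambda)$, then for all $R$,
\[
\|N(z'+\tilde z)-N(z')\|_{L^2(\Omega_R)}\le C_K\sqrt\delta\,\|\Gamma[\tilde z]\|_{L^2(\Omega_R)} .
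\]
\end{lemma}

\begin{proof}
We estimate \eqref{Ndiff} on $\Omega_R$, with constants depending on $K$. Write $\gamma=\|\Gamma[\tilde z]\|_{L^2}$. Since $\tilde\theta_s=-\tilde u_x$, the first line contributes $O(\delta\gamma)$. By \eqref{G12} and Lemma \ref{lem-sup},
\[
\|\tilde w\,\Gamma[z']\|_{L^2}\lesssim\|\tilde w\|_{L^\infty_xL^2_s}\|\Gamma_1\|_{L^2_xL^\infty_s}+\|\tilde w\|_{L^\infty}\big\|\Gamma_2+\Gamma[z'-z^a]\big\|_{L^2}\lesssim\rho\gamma .
\]
By \eqref{GNineq}, \eqref{size} and $\rho\lesssim\eps^{1/4}$,
\[
\eps\|\nabla w'\|_{L^4}^2\lesssim\rho\,(\eps/R)^{1/4},\qquad\eps\|\nabla\tilde w\|_{L^4}^2\lesssim\min\{\delta,(R/\eps)^{1/4}\gamma\}\,\gamma .
\]
So the terms $\eps|\tilde w||\nabla w'|^2$, $\eps|\nabla w'||\nabla\tilde w|$ and $\eps|\nabla\tilde w|^2$ contribute $O(\rho\gamma)$, $O(\sqrt\rho\,\gamma)$ and $O(\delta\gamma)$.
\end{proof}

\emph{Proof of (i).} For $z\in\mathcal B_K$, the equation $\cE(z)=0$ is equivalent to
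\[
z=z^a-\cL^{-1}\big\{\cE(z^a)+N(z)-N(z^a)\big\}.
\]
By Propositions \ref{prop-app} and \ref{prop-lin}, we can fix $K=K(\Lambda)$ with $\|\Gamma[\cL^{-1}\cE(z^a)]\|_\cY\le K\rho/2$. The set $\mathcal B_K$ is complete for the distance $\|\Gamma[z-z']\|_\cY$. By Lemma \ref{lem-nl} with $\delta=C_K\rho$, the right side has Lipschitz constant $O(\sqrt\rho)$. For small $\eps$ it is thus a contraction of $\mathcal B_K$ into itself. Its fixed point $z$ satisfies $|w|\lesssim\rho\mu$, which gives \eqref{main1}.

\medskip
\emph{Proof of (ii).} Let $\rho\le\Lambda\se$; we may assume $\kappa<1/4$. Proposition \ref{prop-app} and the last bound of Lemma \ref{lem-sup} give $|\theta-\Theta|\le C_\kappa\eps^{3/4-\kappa}$. Since $V=W\theta+O(\eps)$, the estimate on $V$ follows.

By \eqref{split}, \eqref{prandtl1} and \eqref{bc-corr}, the function $f=W^3u-WU^1$ satisfies the hypotheses of Lemma \ref{lem-par} with
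\[
p=P-P^1-\eps W^2u_x,\qquad F=\eps W_{xx}-N_1(z)-\eps WW_xu_x .
\]
By \eqref{size} and \eqref{Nsize}, $\|F\|_\cY\lesssim\eps^{3/4}$. Also $|\nabla p|\lesssim\Gamma[z-z^a]+\Gamma_2$, so $\|\nabla p\|_\cY\lesssim\se$. Hence $|f|\le C_\kappa\eps^{3/4-\kappa}$. As $U-W-U^1=f/W+O(\eps)$, this proves \eqref{main2}.

\begin{remark}
The order $\se$ in \eqref{main1} is optimal, even for $U-W$ alone. Take $U_0\equiv u_b=1$ and $V_0=\se\,\phi(y)$ with $0\ne\phi\in C_c^\infty(0,\infty)$. Then $W\equiv1$, $\rho\lesssim\se$, and $S/\se$ is a nonzero function independent of $\eps$. The estimates above give $\|u+S\|_{L^2(\Omega_1)}\lesssim\eps^{3/4}$. Thus $\sup|U-W|\ge c\se$.
\end{remark}

\subsection{Uniqueness}

Let $z'$ be the solution just constructed, and let $z$ be any solution as in (iii). We take $\eps_0$ so small that $\rho\le\delta_0$. The velocity $\tilde w$ of $\tilde z=z-z'$ is divergence free and vanishes on $\partial\Omega$. Moreover $|\tilde w|\le\delta:=C\delta_0$, and $\cL\tilde z=N(z')-N(z)$. If $\tilde z\in\cX$, then Proposition \ref{prop-lin} and Lemma \ref{lem-nl} give
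\[
\|\Gamma[\tilde z]\|_{L^2(\Omega)}\lesssim\sqrt\delta\,\|\Gamma[\tilde z]\|_{L^2(\Omega)},
\]
so $\tilde z=0$ when $\delta_0$ is small in terms of $\Lambda$. It remains to prove $\Gamma[\tilde z]\in L^2(\Omega)$.

We first bound the growth of $\tilde z$. In physical variables, subtract from either solution the field with stream function $\int_0^yU_0-x\chi(x)V_0(y)$. The difference is bounded, vanishes on $\partial\Omega$, and solves a Stokes system whose force is the divergence of a bounded tensor. The Caccioppoli inequality for the Stokes system \cite{GM} bounds its gradient in $L^2$ on unit squares, uniformly in their position. The Ne\v cas inequality then bounds the pressure on large squares. Hence, for $A\ge1$, there are constants $c_A$ such that
\[
e_A:=A^{-1}\big(1+|\nabla\tilde w|+|\tilde P-c_A|\big)\mathbf 1_{(0,A)^2}
\]
is bounded in $L^2(\Omega)$ uniformly in $A$. The bound may depend on $\eps$.

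Let $\psi=\int_0^s\tilde u$, so that $\tilde w=[\psi_s,-\psi_x]$ and $|\psi|\le\delta\min\{x,s\}$. With $\chi_A=\chi(x/A)\chi(s/A)$, put
\[
z_A=\big[(\chi_A\psi)_s,\ -(\chi_A\psi)_x,\ \chi_A(\tilde P-c_A)\big]\in\cX .
\]
The product rule gives
\[
|\cL z_A-\chi_A\cL\tilde z|+\big|\Gamma[z_A]-\chi_A\Gamma[\tilde z]\big|\lesssim e_A .
\]
By \eqref{Ndiff},
\[
|\cL\tilde z|\lesssim\delta\,\Gamma[\tilde z]+\eps|\nabla\tilde w|^2+G,\qquad G:=\Gamma[z']+\eps|\nabla w'|^2\in L^2(\Omega).
\]
One integration by parts in $\iint\chi_A^2|\nabla\tilde w|^4$ yields
\[
\big\|\chi_A|\nabla\tilde w|^2\big\|_{L^2}\lesssim\delta\big(\|\chi_A\nabla^2\tilde w\|_{L^2}+\|e_A\|_{L^2}\big).
\]
Proposition \ref{prop-lin} now gives
\[
\|\Gamma[z_A]\|_{L^2}\lesssim\delta\|\Gamma[z_A]\|_{L^2}+\|e_A\|_{L^2}+\|G\|_{L^2}.
\]
We absorb the first term on the right and let $A\to\infty$. Thus $\tilde z\in\cX$, and Theorem \ref{main} is proved. \qed

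\subsection{Proof of Corollary \ref{cor}}

Constants may now depend on the profiles in \eqref{GNdata}. Put $b(x,y)=u_p^0(x,y/\se)$, and let $W^0$ be $u_e(0)+b$ written in its von Mises variables. Lemma \ref{lem-W} applies to $W^0$, with $g\lesssim e^{-cs/h}$. The normal velocity of this flow is $V^0=W^0\int_0^s(1/W^0)_x=O(h/X)$. In physical variables, therefore,
\begin{equation}\label{bbounds}
|b|+h|b_y|+h^2|b_{yy}|+X|b_x|\lesssim e^{-cy/h}.
\end{equation}

\emph{The data.} The bounds \eqref{A1} follow from the assumptions on the profiles. The $\gamma_j$ are smooth functions of the $\eta$-derivatives of $U_0$ at $0$, and they vanish for $\bar U=u_e(0)+\bar u_0$. So they are $O(\se)$. With $\bar V=v_p^0(0,\eta)-v_p^0(0,0)$, the Prandtl equation at $x=0$ reads
\[
\bar U_{\eta\eta}+\bar U\bar V_\eta-\bar V\bar U_\eta=0 .
\]
The function $r_0$ is the same expression evaluated on $[U_0,V_0/\se]$. The difference of the two pairs vanishes at $\eta=0$, and its $\eta$-derivatives of orders one to three are $O(\se\,e^{-cy})$. Hence $|r_0|+\se|r_0'|\lesssim\se\,e^{-cy}$, and $\rho\lesssim\se$.

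\emph{Changing variables.} Let $F_1,F_2$ be profiles with values in a fixed compact subset of $(0,\infty)$, and suppose $y|F_2'|\lesssim1$. Let $\widehat F_i$ be $F_i$ as a function of its own stream function. Then
\begin{equation}\label{transfer}
\sup|F_1-F_2|\lesssim\sup|\widehat F_1-\widehat F_2|\lesssim\sup|F_1-F_2| .
\end{equation}
Indeed, the heights $y_i(s)=\int_0^s1/\widehat F_i$ are comparable to $s$, and they differ by at most $Cs\sup|\widehat F_1-\widehat F_2|$. So $|F_2(y_1)-F_2(y_2)|\lesssim\sup|\widehat F_1-\widehat F_2|$, which gives the first inequality. The second follows by exchanging the roles of $y$ and $s$.

\emph{Upper bounds.} It suffices to prove (i) where $h$ is below a small constant, since all the flows are bounded. There $U^c=u_e+b$ is bounded away from zero, and $y|U^c_y|\lesssim1$. By \eqref{bbounds},
\[
U^cU^c_x+V^0U^c_y-\eps U^c_{yy}=(u_e-u_e(0))b_x+V^0u_e'-\eps u_e''=O(\eps/h).
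\]
Let $W^c$ be $U^c$ in its von Mises variables. Using \eqref{transfer} at $x=0$, we have
\[
\big|W^c_x-\eps((W^c)^2/2)_{ss}\big|\lesssim\eps/h,\qquad|W^c_x|\lesssim1/X,\qquad|W^c(0,\cdot)-a|\lesssim\se .
\]
Let $\lambda_\pm=1\pm C_1h$ and $\tau_\pm=\int_0^x\lambda_\pm$. Where $C_1h\le1/2$, the functions $W^\pm=\lambda_\pm(x)W^c(\tau_\pm(x),s)$ satisfy
\[
W^\pm_x-\eps((W^\pm)^2/2)_{ss}=\pm\frac{C_1\eps}{2h}\,W^c(\tau_\pm,s)+O(\eps/h),
\]
with the last constant independent of $C_1$. For large $C_1$, the comparison principle gives $W^-\le W\le W^+$. Hence $|W-W^c|\lesssim h$. Now (i) follows from \eqref{main1} and \eqref{transfer}. If $u_e$ is constant, $W^c=W^0$ is an exact solution. We may then take $\lambda_\pm=1\pm C_1\se$ for all $x$, which proves (ii).

\emph{Lower bound.} Let $a_e=\widehat u_e$, and fix $s_*>0$ with $a_e'(s_*)\ne0$. Let $D(x)=-\int_0^\infty b\,dy$, which is $O(h)$. On the streamline $s_*$ of $U^c$ we have $\int_0^yu_e=s_*-\int_0^yb$. For small $h$, this gives
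\begin{equation}\label{low1}
W^c(x,s_*)=a_e(s_*)+a_e'(s_*)D(x)+O(h^2).
\end{equation}

The function $B=W^2-a_e^2$ is bounded and satisfies $|B_x-\eps WB_{ss}|\lesssim\eps$ and $|B(0,s)|\lesssim\se+e^{-cs/\se}$. On $[0,x_1]$ we compare it with a multiple of $\se+\eps x+\exp\{Cx/(1+x_1)-cs/h(x_1)\}$. Since $x_1$ is arbitrary, we obtain
\begin{equation}\label{low2}
|W(x,s_*)-a_e(s_*)|\lesssim\se+h^2 .
\end{equation}

Finally, $D=\int_0^\infty(u_e(0)-W^0)/W^0\,ds$. Suppose $u_b<u_e(0)$; the other case is symmetric. Since $|W^0_s|\lesssim1/h$, the integrand exceeds a positive constant for $s\le ch$. For smooth convex $\Psi$ vanishing on $(-\infty,u_e(0)]$,
\[
\frac d{dx}\int\Psi(W^0)\,ds=-\eps\int\Psi''(W^0)\,W^0(W^0_s)^2\,ds\le0 .
\]
Thus $\int(W^0-u_e(0))_+\,ds$ is nonincreasing, and hence $O(\se)$. It follows that $|D|\ge ch-C\se$.

By \eqref{main1}, \eqref{low1} and \eqref{low2},
\[
|U-W^c|(x,s_*)\ge ch-C(\se+h^2).
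\]
This is at least $ch/2$ when $x\ge L_0$ and $h\le h_1$, for a large constant $L_0$ and a small constant $h_1$. We choose the largest such $x\le L$ and apply \eqref{transfer}. This proves (iii). \qed

\end{document}
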